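# An effective Shafarevich theorem for Enriques surfaces

Claude

*Autonomous unpublished manuscript*

Takamatsu [T] proved that over a given number field only finitely many Enriques surfaces have good reduction outside a given finite set of primes. His proof reduces to the theorem for K3 surfaces ([An], [Sh]), which rests on Faltings' theorem, so it gives no bound for the heights of the surfaces. Such bounds are known when the varieties can be encoded by configurations of points, because cross ratios then satisfy unit equations. This covers hyperelliptic and cyclic curves ([vK], [J-R]) and del Pezzo surfaces [Sc]. In this note we obtain a height bound for Enriques surfaces, using automorphic forms in place of points. As for del Pezzo surfaces, we count a prime as bad if new $(-2)$-curves appear there.

Here is the precise statement. Let $Y$ be an Enriques surface in characteristic not 2, with K3 cover $\pi:X\to Y$ and covering involution $\epsilon$. Curves and divisor classes are taken over an algebraic closure. Let $R(Y)$ be the smallest subset of $\mathrm{Num}(Y)/2$ that contains the classes of the $(-2)$-curves and is stable under their reflections. The *nodal rank* of $Y$ is the rank of the span of the classes $\delta-\epsilon\delta$, where $\delta\in\mathrm{Pic}(X)$, $\delta^2=-2$ and $(\delta,\epsilon\delta)=0$. It is at most $\rho(X)-10$, and it is 0 if $Y$ is unnodal, that is, has no $(-2)$-curves.

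A surface $Y$ over a number field has *strictly good reduction* at an odd prime if it has a smooth projective model there whose special fibre $Y_0$ satisfies $R(Y_0)=R(Y)$. For unnodal $Y$ this says that $Y_0$ is also unnodal. We write $h(Y)$ for the absolute logarithmic height of the point $\kappa(Y)$ whose coordinates are the values at $Y$ of Kondō's forms of weight 4, recalled below. We prove two statements.

**(A)** *Let $K$ be a number field of degree $n$ and absolute discriminant $\Delta_K$. Let $S$ be a finite set of primes of $K$ containing those above 2, and let $N_S$ be the product of their norms. Every Enriques surface $Y$ over $K$ with strictly good reduction outside $S$ satisfies*
$$h(Y)\le(\Delta_KN_S)^{c(n)},$$
*where $c(n)$ is effectively computable and depends only on $n$.*

**(B)** *The map $\kappa$ is finite-to-one on the geometric isomorphism classes of Enriques surfaces of nodal rank at most 5. On these surfaces, the Weil height attached to any fixed projective embedding of the moduli space is at most $C(1+h(Y))$, where $C$ depends only on the embedding.*

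So the Shafarevich conjecture holds with an effective height bound for the whole 10-dimensional family of unnodal Enriques surfaces with unnodal reduction. The same is true, with strictly good reduction, for all Enriques surfaces outside a locus of dimension 4. We do not prove (B) on that locus, and we have not computed $C$. We also get no bound if new $(-2)$-curves are allowed at primes outside $S$, as they are in [T].

The idea is to arrange Kondō's forms in $3\times3$ arrays whose rows and columns add up to zero. Since the forms are Borcherds products, we know their zeros, and this forces their ratios to be $S$-units. Each row and column then gives a unit equation.

The forms and their divisors are due to Kondō [K]. Their relations and base points were studied further by Freitag and Salvati Manni [F-S], and we claim no novelty for the identities (1)–(3) or for the location of the base points. Allcock and Freitag [A-F] found the analogous description of the cross ratios of a cubic surface as quotients of Borcherds products.

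We begin with the lattices. Let $U$ be the hyperbolic plane, and put $E=U\oplus E_8(-1)$ and $M=U\oplus E(2)$. The group $A=M'/M=E/2E$ is a split quadratic space of dimension 10 over $\mathbf F_2$. Let $\mathcal D$ be the hermitian symmetric space of $M$. The group $O^+(M)$ preserving $\mathcal D$ maps onto $G=O(A)$. We write $\Gamma$ for the kernel and put $\mathcal M=\Gamma\backslash\mathcal D$.

By a *root* of $M$ we mean a vector $r\in M$ of norm $-4$ with $r/2\in M'$. Its *class* is the nonsingular vector $a=r/2\in A$, and its *mirror* is $r^\perp\subset\mathcal D$. The reflection in $r$ lies in $O^+(M)$ and acts on $A$ by $t_a(x)=x+(x,a)a$. Let $D_a\subset\mathcal M$ be the image of the mirrors of class $a$. It is fixed pointwise by $t_a$.

The space $A$ has $4590=2\cdot3^3\cdot5\cdot17$ totally singular subspaces $\Lambda$ of dimension 5, and each nonzero singular vector lies in 270 of them. We call them *vertices*, and join two of them by an *edge* if their intersection has dimension 4. This graph is connected, has diameter 5, and has 71145 edges, which $G$ permutes transitively.

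The 31 neighbours of $\Lambda$ correspond to the hyperplanes of $\Lambda$. A singular vector $f\notin\Lambda$ lies in exactly one neighbour, the one containing $\Lambda\cap f^\perp$. If $a$ is nonsingular, then $t_a\Lambda$ is the neighbour containing $\Lambda\cap a^\perp$. For an edge $e=\Lambda\Lambda'$ with $I=\Lambda\cap\Lambda'$ we put
$$V(e)=\{a\in I^\perp: a\text{ nonsingular}\}=\{a:t_a\Lambda=\Lambda'\}.$$

The characteristic function $1_\Lambda$ is invariant under the Weil representation, so it is a modular form of weight 0. Theorem 14.3 of [B2] lifts it to a holomorphic automorphic form $g_\Lambda$ of weight 4, which we regard as a function on the cone over $\mathcal D$. The lift is linear in $1_\Lambda$, and $g_{\sigma\Lambda}(\sigma z)=g_\Lambda(z)$ for $\sigma\in O^+(M)$. In the coordinates $z=(-Z^2,1,Z)$, where $Z\in E\otimes\mathbf C$ has imaginary part in the positive cone, we have
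$$g_\Lambda(z)=\text{constant}+\sum_f 1_\Lambda(f)\sum_{k>0}k^3e^{2\pi ik(f,Z)}.\tag{1}$$
Here $f$ runs over the nonzero norm 0 vectors of $E$ in the closed positive cone, and the constant is independent of $\Lambda$. Orient each edge $e=\Lambda\Lambda'$ and put $F_e=g_\Lambda-g_{\Lambda'}$. These are Kondō's forms.

**(2)** *The zeros of $F_e$ are the mirrors with class in $V(e)$, each with multiplicity 1.*

Indeed, the reflections in these mirrors change the sign of $F_e$, so $F_e$ vanishes on them. The overlattice $M_I$ of $M$ given by $I$ is isomorphic to $U\oplus U(2)\oplus E_8(-1)$. Hence $M_I'(2)\cong M$, and the norm $-2$ vectors of $M_I'(2)$ are the halves of the roots with class in $V(e)$. By [B1] there is an infinite product $\Phi$ of weight 4 with simple zeros exactly on their mirrors. The quotient $F_e/\Phi$ is constant by the Koecher principle, and nonzero by (1). This proves (2).

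The forms $F_e$ have no common zero $z\in\mathcal D$. Otherwise the reflections in the roots orthogonal to $z$ would generate a group transitive on the 4590 vertices. But this group is a finite subgroup of $GL_{10}(\mathbf Z)$, so its order is prime to 17. We therefore get a morphism
$$\kappa=(F_e):\mathcal M\longrightarrow\mathbf P^{71144}.$$

Next we find the relations. Let $J\subset A$ be totally singular of dimension 3. The space $J^\perp/J$ has 9 nonzero singular vectors and 6 nonsingular ones. There are six vertices $\Lambda_i,\Lambda'_j$ $(i,j\in\mathbf Z/3)$ containing $J$, and each $\Lambda_i$ is joined to each $\Lambda'_j$. Put $F_{ij}=g_{\Lambda_i}-g_{\Lambda_j'}$.

Each of the two triples of vertices partitions the 9 singular vectors, so $\sum1_{\Lambda_i}=\sum1_{\Lambda'_j}$. By linearity, $\sum_iF_{i,\sigma(i)}=0$ for every permutation $\sigma$.

A nonsingular $a\in J^\perp/J$ defines a permutation by $t_a\Lambda_i=\Lambda'_{\sigma(i)}$. The three lines $(\Lambda_i\cap\Lambda'_{\sigma(i)})/J$ span $a^\perp$, so $\sigma$ determines $a$, and all six permutations occur. Let $P_k$ be the sum of the mirrors whose class gives the permutation $i\mapsto i+k$. Define $Q_l$ in the same way from $i\mapsto l-i$. We get the following table.

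$$\begin{array}{c|ccc}
&Q_0&Q_1&Q_2\\ \hline
P_0&F_{00}&F_{22}&F_{11}\\
P_1&F_{12}&F_{01}&F_{20}\\
P_2&F_{21}&F_{10}&F_{02}
\end{array}$$

**(3)** *Every row and every column of this table has sum zero, and the entry in row $P_k$ and column $Q_l$ has divisor $P_k+Q_l$.*

Fix a point $z\in\mathcal D$. If a row or column of one of these tables has three nonzero values $x_1,x_2,x_3$ at $z$, in any order, we call $u=-x_1/x_3$ a *cross ratio* of $z$. Then $1-u=-x_2/x_3$ is also a cross ratio.

**(4)** *If $F_e(z)$ and $F_{e'}(z)$ are nonzero, their quotient is, up to sign, a product of at most 12 cross ratios of $z$.*

The quotient of two nonzero entries in a row or column is either $-1$ or minus a cross ratio. If the entries in positions $(k,l)$ and $(k',l')$ are nonzero, so is the entry in position $(k,l')$, because $z$ lies on neither $P_k$ nor $Q_{l'}$. Any two edges at one vertex occur in a common table. So two cross ratios suffice when $e$ and $e'$ have a vertex in common.

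For a vertex $\Lambda$, let $\Sigma(\Lambda)$ be the set of nonzero numbers $\pm F_e(z)$, where $e$ is an edge at $\Lambda$. Suppose that $e=\Lambda\Lambda'$ and $F_e(z)=0$. By (2), some reflection fixes $z$ and takes $\Lambda$ to $\Lambda'$, so $\Sigma(\Lambda)=\Sigma(\Lambda')$. If instead $F_e(z)\ne0$, this value belongs to both sets.

Some $\Sigma(\Lambda)$ is nonempty. It follows that all of them are nonempty, and that the sets at adjacent vertices meet. We can join $e$ to $e'$ by a path with at most 6 vertices, and we use at most two cross ratios at each. This proves (4).

We now bring in the surfaces. A marking $E\cong\mathrm{Num}(Y)$ preserving positive cones gives a primitive embedding $E(2)\subset\mathrm{Pic}(X)$ whose image contains an ample class. Over $\mathbf C$ the orthogonal complement of $E(2)$ in $H^2(X,\mathbf Z)$ is $M$, and gluing identifies $E/2E$ with $A$. We get a period point in $\mathcal M$, which determines $Y$ by the Torelli theorem [N]. Its image under $\kappa$ is $\kappa(Y)$. Changing the marking permutes the coordinates up to sign, so it does not change $h(Y)$.

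**(5)** *The set $R(Y)$ consists of the classes mod 2 of the vectors $b\in E$ of norm $-2$ for which there is a class $r\in\mathrm{Pic}(X)$ of norm $-4$, orthogonal to $E(2)$, with $(\pi^*b+r)/2\in\mathrm{Pic}(X)$.*

The condition says that $b=\pi_*\delta$ for some $\delta$ with $\delta^2=-2$ and $(\delta,\epsilon\delta)=0$. A $(-2)$-curve $C$ on $Y$ has preimage $C_1+C_2$ with $C_1,C_2$ disjoint, so its class satisfies the condition. The product $w$ of the reflections in $C_1$ and $C_2$ commutes with $\epsilon$ and covers the reflection in $C$. This gives one inclusion.

For the other, we may assume by Riemann–Roch that $\delta$ is effective. Then $b$ is effective of negative norm, so $(b,C)<0$ for some $(-2)$-curve $C$. Either $\delta$ is one of the $C_i$, or $w\delta$ is effective of smaller degree. Induction on the degree proves (5).

The description (5) makes sense for any K3 surface polarized by $E(2)$, and it shows that $R$ can only grow under specialization. Every nonsingular vector of $E/2E$ lifts to a vector of norm $-2$. So over $\mathbf C$ we have $a\in R(Y)$ exactly when the period point lies on $D_a$. By (2),
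$$F_e(Y)=0\iff V(e)\cap R(Y)\ne\emptyset.\tag{6}$$

To control the quotients $F_e/F_{e'}$ at odd primes we use the following known facts.

- The Shimura stack with complex points $(\Gamma\cap SO(M))\backslash\mathcal D$ has a smooth integral canonical model $\mathcal S$ over $\mathbf Z[1/2]$ ([Ki], [M1]). The group $G$ acts on $\mathcal S$ by Hecke operators at 2. The preimages of the $D_a$ are special divisors, and are defined over $\mathbf Q$.
- The geometric fibres of $\mathcal S$ are irreducible. In characteristic 0 this holds because $M$ contains $U$. It passes to characteristic $p$ by the toroidal compactifications of [M3], applied to the GSpin cover.
- The stack $\mathcal R$ of K3 surfaces with an ample polarization by $E(2)$ is smooth of relative dimension 10 over $\mathbf Z[1/2]$. On an étale double cover of $\mathcal R$, the period map extends to an étale morphism to $\mathcal S$ ([M2], [A]).

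In the last fact, the extension comes from the extension property of $\mathcal S$. Étaleness at $p$ reduces to the polarized case of [M2] by choosing locally an ample class of degree prime to $p$.

**(7)** *Each $F_e/F_{e'}$ is a rational function on $\mathcal S$ defined over $\mathbf Q$, and its divisor contains no fibre of $\mathcal S\to\mathrm{Spec}\,\mathbf Z[1/2]$.*

Let $u$ be a cross ratio, regarded as a function, and let $\tau\in\mathrm{Aut}(\mathbf C)$. The divisors of $u$ and $1-u$ are defined over $\mathbf Q$. By the Koecher principle, $u^\tau=\alpha u$ and $1-u^\tau=\beta(1-u)$ for some constants $\alpha,\beta$. As $u$ is not constant, $\alpha=\beta=1$. So $u$ is defined over $\mathbf Q$, and by (4) at a general point so is every $F_e/F_{e'}$.

Let $\nu_p$ be the order of vanishing along the fibre at an odd prime $p$. This fibre is irreducible, so $\nu_p$ is invariant under $G$. Hence $\sigma\mapsto\nu_p(F_{\sigma e}/F_e)$ is a homomorphism from the finite group $G$ to $\mathbf Z$, and must be zero. Since $G$ is transitive on edges, this proves (7).

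These functions are invariant under all of $\Gamma$. So their pullbacks descend from the double cover to $\mathcal R$, where their divisors again have no vertical components.

We can now prove (A). Let $L$ be the splitting field of the Galois action on $\mathrm{Num}(Y)$. It is unramified outside $S$ by smooth proper base change. Its Galois group over $K$ is a finite subgroup of $GL_{10}(\mathbf Z)$, so $[L:K]$ is bounded by an explicit absolute constant. The cover $X$ can be defined over $K$ and the marking over $L$, so we get an $L$-point of $\mathcal R$.

Let $T$ consist of the infinite places of $L$ and the primes above $S$. We claim that if $F_e(Y)$ and $F_{e'}(Y)$ are nonzero, then their quotient is a $T$-unit of $L$.

It lies in $L$ by (7). At a prime outside $T$, the smooth model gives a point of $\mathcal R$ over the completed strict henselization. Take an étale chart of $\mathcal R$ containing this point. The chart is regular, so it suffices to show that no component of the divisor of $F_e/F_{e'}$ passes through the closed point.

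Such a component would be horizontal. By (2), the set $R$ at its generic point would contain some $a\in V(e)\cup V(e')$. Specializing gives $a\in R(Y_0)=R(Y)$, which contradicts (6). This proves the claim.

So for every cross ratio $u$ of $Y$, both $u$ and $1-u$ are $T$-units. Put $m=[L:\mathbf Q]$ and $t=|T|$. Let $p_T$ be the largest norm of a prime in $T$, and let $\mathrm{Reg}_T$ be the $T$-regulator. Theorem 1 of Győry and Yu [G-Y] implies that
$$h(u)\le(2mt)^{c_0t}\,p_T\,\mathrm{Reg}_T\max(1,\log\mathrm{Reg}_T),$$
with $c_0$ an effective absolute constant.

Each factor on the right is at most a power of $\Delta_KN_S$, with exponent effectively bounded in terms of $n$. This is clear for $p_T$. If $k$ rational primes lie below $S$, then $t\le m(k+1)$ and $k^k\le(k!)^2\le N_S^2$, which deals with the first factor. For the regulator we use the standard estimate (see [vK], section 4)
$$\mathrm{Reg}_T\le\Delta_L^{1/2}\max(2m,m\log\Delta_L)^{m-1}\prod_{\mathfrak p\in T}\log N\mathfrak p .$$
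Here $\Delta_L$ is at most such a power by Dedekind's bound for the different, because $L/K$ has bounded degree and is unramified outside $S$.

Divide the coordinates of $\kappa(Y)$ by one that is nonzero. By (4), $h(Y)$ is at most $12\cdot71144$ times the bound just found for $h(u)$. This proves (A).

For (B) we must show that $\kappa$ contracts no curve through a point of nodal rank at most 5. Here the nodal rank of a point of $\mathcal M$ means the rank of the system of roots orthogonal to it. Suppose that $B\subset\mathcal M$ is such an irreducible closed curve. Its general point also has nodal rank at most 5, because the mirrors are locally finite.

On $B$ all the $F_e$ are constant multiples of one of them. A power of that form is a section of an ample line bundle on the Baily–Borel compactification. It therefore vanishes at some point $x$ in the closure of $B$. All the $F_e$ vanish at $x$, so $x$ is a boundary point.

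We first locate $x$. The boundary has dimension 1, so for every edge $e$ the point $x$ lies in the closure of some $D_a$ with $a\in V(e)$. It is then fixed by $t_a$. So the stabilizer of $x$ in $G$ is transitive on vertices.

Let $\Pi\subset M\otimes\mathbf Q$ be the isotropic subspace belonging to $x$. The stabilizer preserves the image of $\Pi\cap M'$ in $A$. This image is totally singular, so by transitivity it lies in every vertex and is zero. Hence $M$ splits off $\dim\Pi$ copies of $U$ whose span contains $\Pi$. As $A$ has dimension 10, there is only one copy, and its complement is isomorphic to $E(2)$. After applying an element of $O^+(M)$, we may assume that $x$ is the cusp used in (1).

Take a branch of $B$ at $x$ and extend it to a toroidal compactification. After a ramified change of parameter it has the form
$$Z(\tau)=y\tau+Z_0(q),\qquad q=e^{2\pi i\tau},$$
where $Z_0$ is holomorphic at 0 and $y\in E$ lies in the open positive cone.

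Let $\Theta$ be the system of roots whose mirrors contain this branch. If $(k,k',b)\in\Theta$, then $k-k'Z^2+2(b,Z)$ vanishes identically. This gives $k'=0$ and $(b,y)=0$. Thus, after rescaling, $\Theta$ embeds in the finite system of norm $-2$ vectors of $E$ orthogonal to $y$.

The system $\Theta$ is simply laced of rank at most 5. So it has at most 15 pairs of roots, unless it is $D_5$, which has 20. Call an edge *dead* if its form vanishes identically on the branch. By (2), every dead edge at $\Lambda$ joins it to $t_a\Lambda$, where $a$ is the class of a root of $\Theta$. In particular there are at most 20 dead edges at any vertex.

Let $\mu$ be the least value of $(f,y)$ for the vectors $f$ in (1), and let $\Omega$ be the set of those attaining it. On the branch,
$$g_\Lambda=\text{constant}+\gamma(\Lambda)q^\mu+O(q^{\mu+1}),\qquad
\gamma(\Lambda)=\sum_{f\in\Omega}1_\Lambda(f)c_f,$$
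where every $c_f=e^{2\pi i(f,Z_0(0))}$ is nonzero. The forms $F_e$ are proportional on the branch, which gives the following.

**(8)** *If $\gamma$ is not constant, every edge $\Lambda\Lambda'$ with $\gamma(\Lambda)=\gamma(\Lambda')$ is dead.*

We can read off $\Omega$ from the Coxeter diagram of $E$. This is a chain $\alpha_1,\dots,\alpha_9$ with a further node $\alpha_0$ joined to $\alpha_7$. We may take $y$ in the fundamental chamber. The chamber contains a single primitive norm 0 vector $f_1$, which is dual to $\alpha_1$. So $\Omega$ is the orbit of $f_1$ under the finite parabolic subgroup fixing $y$.

In the diagram of this subgroup, the component containing $\alpha_1$ is empty, or is an $A_j$ with $j\le9$ ending in $\alpha_1$, or is the $D_9$ obtained by deleting $\alpha_9$.

In the first two cases $\Omega$ has at most 10 elements, and any two have inner product 1. A vertex therefore contains at most one of them mod 2. Since $10\cdot270<4590$, some vertex $\Lambda$ contains none, so $\gamma$ is not constant. At least $31-10=21$ neighbours of $\Lambda$ also contain none. By (8) there are at least 21 dead edges at $\Lambda$, which is too many.

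In the last case write the roots of $D_9$ as $\pm v_i\pm v_j$, where the $v_i$ are orthogonal of norm $-1$. Then $\Omega$ consists of the 18 vectors $y_0/2\pm v_i$, where $y_0$ is the primitive vector on the ray of $y$ and has norm 4. Vectors with different indices have inner product 1.

Fix $i$, and choose a vertex $\Lambda$ containing $f=y_0/2+v_i$ but not $y_0$. Of its 15 neighbours containing $f$, exactly one contains $y_0$. At that neighbour $\gamma=c_f+c_{y_0-f}$. At the other 14, and at $\Lambda$, we have $\gamma=c_f$.

By (8) this gives 14 dead edges. The corresponding roots have even inner product with $f$, so $\Theta$ has at least 14 pairs of roots not involving $v_i$. Each root omits 7 of the 9 indices. Summing over $i$ shows that $\Theta$ has at least 18 pairs of roots, so it is $D_5$. But a $D_5$ in $D_9$ is supported on five indices, and only 12 of its pairs avoid a given one of these. This is again a contradiction.

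So the points of nodal rank at most 5 lie in the open set where $\kappa$ is quasi-finite. With the Torelli theorem, this gives the first part of (B).

For the second part, divide this open set into finitely many locally closed pieces over $\overline{\mathbf Q}$. By Noetherian induction we can arrange that, on each piece, every affine coordinate of the chosen embedding satisfies a polynomial equation whose coefficients are forms of one degree in the coordinates of $\kappa$, with no common zero on the piece. The height of a root of a polynomial is bounded linearly in terms of the height of the polynomial. This proves (B).

Combining (A) and (B), an Enriques surface over $K$ of nodal rank at most 5 with strictly good reduction outside $S$ has a moduli point of height at most $C\bigl(1+(\Delta_KN_S)^{c(n)}\bigr)$.

**References.**

[A] J. D. Achter, Arithmetic occult period maps, arXiv:1904.04288.

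[A-F] D. Allcock, E. Freitag, Cubic surfaces and Borcherds products, Comment. Math. Helv. 77 (2002).

[An] Y. André, On the Shafarevich and Tate conjectures for hyperkähler varieties, Math. Ann. 305 (1996).

[B1] R. E. Borcherds, The moduli space of Enriques surfaces and the fake monster Lie superalgebra, Topology 35 (1996).

[B2] R. E. Borcherds, Automorphic forms with singularities on Grassmannians, Invent. Math. 132 (1998).

[F-S] E. Freitag, R. Salvati Manni, Modular forms for the even unimodular lattice of signature (2,10), arXiv:math/0511433.

[G-Y] K. Győry, K. Yu, Bounds for the solutions of S-unit equations and decomposable form equations, Acta Arith. 123 (2006).

[J-R] R. de Jong, G. Rémond, Conjecture de Shafarevitch effective pour les revêtements cycliques, Algebra Number Theory 5 (2011).

[vK] R. von Känel, An effective proof of the hyperelliptic Shafarevich conjecture, arXiv:1310.6727.

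[Ki] M. Kisin, Integral models for Shimura varieties of abelian type, J. Amer. Math. Soc. 23 (2010).

[K] S. Kondō, The moduli space of Enriques surfaces and Borcherds products, J. Algebraic Geom. 11 (2002).

[M1] K. Madapusi Pera, Integral canonical models for Spin Shimura varieties, Compos. Math. 152 (2016).

[M2] K. Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math. 201 (2015).

[M3] K. Madapusi Pera, Toroidal compactifications of integral models of Shimura varieties of Hodge type, Ann. Sci. Éc. Norm. Supér. 52 (2019).

[N] Y. Namikawa, Periods of Enriques surfaces, Math. Ann. 270 (1985).

[Sc] A. J. Scholl, A finiteness theorem for del Pezzo surfaces over algebraic number fields, J. London Math. Soc. 32 (1985).

[Sh] Y. She, The unpolarized Shafarevich conjecture for K3 surfaces, arXiv:1705.09038.

[T] T. Takamatsu, On the Shafarevich conjecture for Enriques surfaces, arXiv:1911.03419.
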